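\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1}: }

\title{Stable Coalition Formation under Dual Hierarchies\\ and Kernels in Comparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many organizations place each member in two hierarchies at once. When the units of both hierarchies compete for the same people, a stable outcome always exists, because it is a kernel in a clique-acyclic super-orientation of a comparability graph. Such kernels can be computed in polynomial time when no edge is oriented both ways. We show that the general problem is PPAD-complete. Hardness holds for graphs of maximum degree four with no clique of size four, and for organizations in which each hierarchy has two layers and each unit has one project and at most three members. We also give two polynomial-time mechanisms. The first applies when both hierarchies are flat, however many projects a unit has. The second applies when one hierarchy is flat and has one project per unit. With one project per unit, the problem is therefore tractable if either hierarchy is flat, and PPAD-complete as soon as both have two layers. The mechanisms resemble the eligibility approach that Cheng, Yu and Zheng (2025) developed for major transition programs.
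\end{abstract}

\section{Introduction}

Dual membership is a familiar feature of large organizations. An engineer belongs to a team within a division, and also to a product group within a product line. A professor belongs to a department within a school, and also to a laboratory within an institute. Suppose that every unit has some candidate projects, that a project needs all members of its unit, and that each person can join only one project. A selection of projects is stable if there is no project that all of its members prefer to what they have.

A stable selection always exists. Join two projects by an edge if they share a member, and orient the edge toward the project that this member prefers. An edge is oriented both ways, or \emph{reversible}, when two shared members disagree. The resulting graph is a comparability graph, and the stable selections are exactly the kernels of the digraph. Berge and Duchet conjectured, and Boros and Gurvich (1996) proved, that every clique-acyclic super-orientation of a perfect graph has a kernel. The proof gives no efficient way to find one.

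Comparability graphs were among the first cases of the conjecture to be studied. Champetier (1989) proved that a kernel exists if every directed triangle has at least two reversible edges, and Abbas and Saoula (2005) turned this case into a polynomial-time algorithm. Their condition covers all clique-acyclic orientations without reversible edges. However, it can fail as soon as two colleagues disagree about two projects. To our knowledge, the complexity of the unrestricted problem on comparability graphs has remained open. This paper settles it.

Our constructions resemble the approach of Cheng, Yu and Zheng (2025) to transfers between university majors. They describe an outcome by two sets of eligibility rather than by the transfers themselves, so that a student can hold an eligibility without using it. They grant or revoke eligibility one student at a time, and sort majors into overdemanded, underdemanded and balanced ones. They also observe that unused eligibility can interrupt the exchanges of other students. To remove it, they run two mirror-image processes in sequence, neither of which is sufficient alone.

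We borrow their terminology and give two kinds of results. First, we give each agent an eligibility threshold and classify the units into three analogous types. When both hierarchies are flat, one-step changes of the thresholds lead to a stable outcome in polynomial time (Theorem~\ref{th:flat}). A second mechanism, which revokes dominated projects in advance, handles one flat and one arbitrary hierarchy if each flat unit has a single project (Theorem~\ref{th:one}).

Second, we turn interrupters into a computing device. We encode a bit by a pair of units, of which one, both or neither may be formed. A chain of interrupters, which we call a \emph{switch}, converts such a pair into a cutoff. One switch has a degenerate state that makes it useless for computation. A switch followed by its mirror image in the other hierarchy does not. This yields our main result: finding a stable outcome is PPAD-complete even when both hierarchies have two layers (Theorem~\ref{th:hard}), and hence so is finding a kernel in a clique-acyclic super-orientation of a comparability graph (Theorem~\ref{th:kernel}).

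\medskip
\noindent\textbf{Related literature.}
This paper belongs to the literature on computing the solutions whose existence follows from Scarf (1967). Aharoni and Holzman (1998) derive the Boros--Gurvich theorem from Scarf's lemma, and Kintali et al.\ (2013) show that several fractional versions of the problem are PPAD-complete. Pass-Lanneau, Igarashi and Meunier (2020) raise the complexity of the integral problem on perfect graphs and give algorithms for chordal graphs and other classes. Bir\'o, Cs\'aji and Schlotter (2025) ask the corresponding question for stable matchings in unimodular hypergraphs. Chandrasekaran et al.\ (2024) solve arborescence hypergraphs in polynomial time, and Chandrasekaran and Kalathur (2026) solve all network hypergraphs.

The closest work is Cs\'aji (2026), who proves PPAD-completeness for kernels in perfect graphs and for stable matchings in unimodular hypergraphs. His result holds even for linear hypergraphs in which each hyperedge has at most three agents and each agent lies in at most three hyperedges. It does not imply ours. In a linear hypergraph two hyperedges share at most one agent, so no edge is reversible, and such instances are easy whenever the underlying graph is a comparability graph. We obtain hardness inside the class of comparability graphs, with the same two bounds of three, and we identify where tractability ends.

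Our model is a partitioning game in the sense of Kaneko and Wooders (1982). Demange (2004) studies group stability in a single hierarchy, and Budish et al.\ (2013) use pairs of hierarchies as constraints in random assignment. Ishizuka and Kamiyama (2018) give an algorithm for the case in which each agent lies in at most two hyperedges. In Theorem~\ref{th:flat} each agent lies in two units, but in arbitrarily many projects.

Several of our tools come from elsewhere. The term ``interrupter'' is due to Kesten (2010). The levels in our first mechanism are the labels of the push--relabel method of Goldberg and Tarjan (1988). We reduce from the \textsc{Pure-Circuit} problem of Deligkas et al.\ (2024), using the standard dual-rail encoding of bits. The proof of membership in PPAD combines the fractional kernels of Aharoni and Holzman (1998) with the description of the chain polytope in Stanley (1986).

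Section 2 sets up the model. Section 3 explains why the known procedure breaks down. Section 4 introduces eligibility thresholds and the two mechanisms. Section 5 presents the reduction and its consequences, and Section 6 concludes. All proofs are in the Appendix.

\section{Model}

There is a finite set of agents $I$. A \textbf{hierarchy} is a family of nonempty subsets of $I$, called groups, any two of which are disjoint or nested. Its \textbf{depth} is the largest number of its groups that contain a common agent. It is \textbf{flat} if its depth is at most one. We are given a left hierarchy $\cL$ and a right hierarchy $\cR$. A set that appears in both counts as two groups.

Each group has a finite, possibly empty, set of \textbf{contracts}, which represent its projects. A contract $x$ involves all members of its group, and we write $I(x)$ for this set. Agent $i$ is involved in $d_i$ contracts and ranks them strictly. We record her ranking by distinct values $v_i(x)\in\{1,\dots,d_i\}$, where a higher value is better. Having no contract has value $0$. These data form a \textbf{dual hierarchy problem}.

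An \textbf{outcome} is a set $K$ of contracts no two of which share a member. Let $v_i(K)$ be the value of $i$'s contract in $K$, or $0$ if she has none. A contract $x$ \textbf{blocks} $K$ if $v_i(x)>v_i(K)$ for every $i\in I(x)$. An outcome is \textbf{stable} if no contract blocks it.

A \textbf{super-orientation} of a graph directs each edge in one or both ways. An edge directed both ways is \textbf{reversible}, and an arc whose opposite is absent is \textbf{irreversible}. A super-orientation is \textbf{clique-acyclic} if no clique contains a directed cycle of irreversible arcs. A vertex is \textbf{absorbed} by a set if it has an arc into that set. A \textbf{kernel} is an independent set that absorbs every vertex outside it. A \textbf{comparability graph} joins the comparable pairs of a partial order, so its cliques are the chains and its independent sets are the antichains.

The \textbf{conflict digraph} of a dual hierarchy problem has the contracts as vertices. It has an arc $x\to y$ whenever some agent in $I(x)\cap I(y)$ prefers $y$ to $x$.

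\begin{lemma}\label{le:conflict}
The conflict digraph is a clique-acyclic super-orientation of a comparability graph. Its kernels are exactly the stable outcomes.
\end{lemma}

The existence statement in the next proposition is a special case of the Boros--Gurvich theorem. We need its computational form.\footnote{Clique-acyclicity is a promise on the input. It holds automatically for conflict digraphs, and it can be checked directly when cliques have at most three vertices.}

\begin{proposition}\label{pr:ppad}
Every clique-acyclic super-orientation of a comparability graph has a kernel, and the problem of finding one is in PPAD.
\end{proposition}

\section{Motivations}

This section shows why reversible edges change the problem.

\subsection{The upward sweep}

Without reversible edges, a kernel can be found by moving an antichain upward through the partial order. Start with the minimal elements. While some vertex outside the antichain is unabsorbed, insert a minimal such vertex $v$ and drop its neighbors. Then complete the antichain again, using minimal elements among those that can be added.

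The sweep never has to turn back. Suppose that $w$ was absorbed by $k$, and that $k$ is displaced by $v$. Then $w$, $k$ and $v$ form a triangle with $w\to k\to v$, and clique-acyclicity forces $w\to v$. Whatever was absorbed by a displaced vertex therefore stays absorbed. If the edge between $w$ and $k$ is reversible, the arc $w\to v$ is no longer forced and this argument fails.

\subsection{A Motivating Example}

One might hope to repair the sweep by choosing its moves more carefully. The following example shows that the stable outcomes themselves need not respond monotonically.

\begin{example}\label{ex:main}
There are four agents. The left group $\{1,2\}$ has contracts $a_1,b_1$, and the left group $\{3,4\}$ has contracts $a_2,b_2$. The right groups $\{1\}$, $\{2,3\}$ and $\{4\}$ have the contracts $t_0$, $t_1$ and $t_2$, respectively. The preferences are
\[
1:\ a_1,t_0,b_1\qquad 2:\ b_1,t_1,a_1\qquad 3:\ a_2,t_1,b_2\qquad 4:\ b_2,t_2,a_2 .
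\]
The table lists the stable outcomes when some right contracts are withdrawn.
\begin{center}
\begin{tabular}{ll}
\toprule
Withdrawn & Stable outcomes\\
\midrule
none & $\{t_0,t_1,t_2\}$\\
$t_2$ & $\{a_1,a_2\}$\\
$t_0$ & $\{b_1,b_2\}$\\
$t_0$ and $t_2$ & $\{a_1,a_2\}$, $\{b_1,a_2\}$, $\{b_1,b_2\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

Withdrawing $t_2$ secures $a_1$, and withdrawing $t_0$ secures $b_2$. Yet withdrawing both cannot secure both, because $t_1$ would block $\{a_1,b_2\}$. The contract $t_1$ is an interrupter. It is not signed in any of the last three rows, but it determines which other contracts can be signed together.

With flat hierarchies, $a_1$ and $b_1$ involve the same people, so the choice between them does not affect which other groups can be formed. If $a_1$ instead belongs to a larger group than $b_1$, the choice does affect other groups. The next section exploits the first observation, and Section 5 exploits the second.

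\section{Eligibility Thresholds}

In Sections 4.1 and 4.2 both hierarchies are flat. By adding singleton groups without contracts, we may assume that each agent $i$ belongs to exactly one left group $L_i$ and exactly one right group $R_i$. We also give each group a \textbf{null contract}, which has value $0$ for all its members. Signing it means signing nothing.

\subsection{Thresholds and their Properties}

A threshold vector $u$ assigns to each agent an integer $u_i\in\{0,\dots,d_i\}$. A contract $x$ is \textbf{eligible} if $v_i(x)\ge u_i$ for all its members, and \textbf{strictly eligible} if $v_i(x)>u_i$ for all its members. An eligible contract need not be signed. The groups fall into three classes. A group is
\begin{itemize}
\item \textbf{overdemanded} if none of its contracts, including the null contract, is eligible;
\item \textbf{underdemanded} if one of its contracts is strictly eligible;
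\item \textbf{balanced} otherwise.
\end{itemize}
A one-step change cannot take a group from one extreme class to the other.

\begin{lemma}\label{le:step}
(a) If a group is underdemanded, the threshold of any one member can be raised by one, and the group is not overdemanded afterward. (b) If a group is overdemanded and the threshold of one member is lowered by one, the group is not underdemanded afterward.
\end{lemma}

The next lemma lets us postpone the choice of contracts until the thresholds are fixed.

\begin{lemma}\label{le:cert}
Let $\cA$ be a set of pairwise disjoint groups such that (i) no group in $\cA$ is overdemanded, (ii) every underdemanded group is in $\cA$, and (iii) every agent with $u_i>0$ belongs to a group in $\cA$. Let each group in $\cA$ sign an eligible contract that maximizes the sum of its members' values. The resulting outcome is stable.
\end{lemma}

\subsection{A Mechanism for Two Flat Hierarchies}

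Overdemanded right groups lower their members' thresholds, and underdemanded left groups raise them. To prevent these moves from undoing one another indefinitely, each group $g$ carries a level $\ell(g)$. A group may change an agent's threshold only if her other group is one level lower.

Let $N$ be the number of groups plus one. A group $g$ is \textbf{active} if $\ell(g)<N$ and $g$ is either an underdemanded left group or an overdemanded right group.

\begin{center}\textbf{The threshold mechanism}\end{center}
\begin{description}
\item[Step $0$] Set $u_i=d_i$ for every agent and $\ell(g)=0$ for every group.
\item[Step $k$] $(k\ge1)$ If no group is active, go to the final step. Otherwise choose an active group $g$ and do one of the following.
\begin{itemize}
\item[(a)] If $g$ is a left group and has a member $i$ with $\ell(R_i)=\ell(g)-1$, raise $u_i$ by one.
\item[(b)] If $g$ is a right group and has a member $i$ with $u_i>0$ and $\ell(L_i)=\ell(g)-1$, lower $u_i$ by one.
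\item[(c)] If neither (a) nor (b) applies, raise $\ell(g)$ by one.
\end{itemize}
\item[Final step] Choose $h\in\{0,\dots,N-1\}$ that is not the level of any group. Let $\cA$ consist of the left groups with level above $h$ and the right groups with level below $h$. Sign contracts as in Lemma~\ref{le:cert}.
\end{description}

\begin{theorem}\label{th:flat}
If both hierarchies are flat, the threshold mechanism produces a stable outcome. It changes levels and thresholds at most $N^2+(2N+1)\sum_i d_i$ times.
\end{theorem}

Consider Example~\ref{ex:main} with nothing withdrawn. The mechanism starts at $u=(3,3,3,3)$, where all groups are overdemanded. In one possible run, each right group moves to level $1$ and lowers its members' thresholds to $2$. The right groups are then balanced and the left groups are still overdemanded, so no group is active. With $h=2$, the outcome is $\{t_0,t_1,t_2\}$.

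\subsection{A Mechanism for One Flat Hierarchy}

Now let $\cL$ be arbitrary. Assume that $\cR$ is flat and that each right group has at most one contract. Null contracts are not used from here on.

A left contract $y$ is \textbf{dominated} if there is a left contract $x$ with $I(x)\subseteq I(y)$ such that every member of $x$ prefers $x$ to $y$. A dominated contract could be signed and then broken up by a subgroup. We therefore revoke its eligibility at the outset.

\begin{center}\textbf{The revocation mechanism}\end{center}
\begin{description}
\item[Step $0$] Revoke all dominated left contracts. Let $K$ be the set of all right contracts.
\item[Step $k$] $(k\ge1)$ If no unrevoked left contract blocks $K$, stop. Otherwise choose such a contract $x$, remove from $K$ every contract that shares a member with $x$, and add $x$.
\end{description}

\begin{theorem}\label{th:one}
If $\cR$ is flat and each right group has at most one contract, the revocation mechanism produces a stable outcome. It adds each left contract at most once.
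\end{theorem}

\section{Two Nested Hierarchies}

We now show that nesting in both hierarchies makes the problem PPAD-complete. We first describe two building blocks, then run two of them in sequence, and finally assemble the reduction.

Every group in our construction has exactly one contract, so we identify the two. A group is \textbf{formed} if its contract is signed. A group $g$ \textbf{defeats} a group $g'$ if some agent who belongs to both prefers $g$. An outcome is stable exactly when the formed groups are disjoint and every unformed group is defeated by a formed one.

\subsection{Links and Signals}

Let $g$ and $g'$ be groups on opposite sides. A \textbf{link from $g$ to $g'$} is an agent who belongs to these two groups only and who prefers $g$. A group is \textbf{plain} if all its members are links.

\begin{lemma}\label{le:plain}
In a stable outcome, a plain group is formed if and only if no group with a link to it is formed.
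\end{lemma}

A \textbf{signal} is an ordered pair $(g^0,g^1)$ of groups on the same side. It has \textbf{value} $0$ if only $g^0$ is formed, and value $1$ if only $g^1$ is formed. It is \textbf{empty} if neither is formed and \textbf{redundant} if both are. In these last two cases it has no value.

The \textbf{mirror} of $(g^0,g^1)$ is a pair $(m^0,m^1)$ of new plain groups on the other side, whose only incoming links go from $g^1$ to $m^0$ and from $g^0$ to $m^1$. By Lemma~\ref{le:plain}, a mirror preserves the values $0$ and $1$. It turns an empty signal into a redundant one, and conversely.

\subsection{A Switch}

A switch extends Example~\ref{ex:main} to a chain of any length.

\begin{center}\textbf{A switch of length $n\ge1$ with input signal $(e^0,e^1)$}\end{center}
\begin{itemize}
\item Create groups $a_1,b_1,\dots,a_n,b_n$ on the side of the input, and groups $t_0,\dots,t_n$ on the other side.
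\item For each $k\in\{1,\dots,n\}$ create two agents. The first belongs to $a_k,t_{k-1},b_k$ and prefers them in this order. The second belongs to $b_k,t_k,a_k$ and prefers them in this order.
\item Create a link from $e^0$ to $t_0$ and a link from $e^1$ to $t_n$.
\item For each $k$, exactly one of $a_k$ and $b_k$ later receives one outgoing link. The groups of the switch have no other members.
\end{itemize}
The last condition ensures that $a_k$ and $b_k$ are nested.

\begin{lemma}\label{le:switch}
The following statements hold in every stable outcome.

(a) If the input is empty, no $a_k$ or $b_k$ is formed.

(b) If the input is not empty, there is a cutoff $c\in\{0,\dots,n\}$ such that the formed groups of the switch are exactly $b_1,\dots,b_c$ and $a_{c+1},\dots,a_n$.

(c) If the input has value $0$, then $c=n$. If it has value $1$, then $c=0$.
\end{lemma}

Statement (a) describes the degenerate state. If all switches were on the same side, all signals could be empty at once, and we would learn nothing from the outcome. To exclude this state we use a switch on each side.

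\subsection{Two Switches in Sequence}

The first switch below removes redundancy from a signal. After mirroring, the signal cannot be empty, so the second switch must select a cutoff.

\begin{center}\textbf{The purifier, with a left input signal}\end{center}
\begin{description}
\item[Stage 1] Feed the input into a switch of length $2$ with left groups $a_k,b_k$. Take the mirror of the signal $(b_2,a_1)$.
\item[Stage 2] Feed this right signal into a switch of length $4$ with right groups $a'_k,b'_k$. The two outputs are the mirrors of $(b'_1,a'_2)$ and $(b'_3,a'_4)$. They are left signals.
\end{description}

\begin{proposition}\label{pr:purify}
In every stable outcome, at least one output of the purifier has a value. If the input has a value, both outputs have that value.
\end{proposition}

An instance of \textsc{Pure-Circuit} consists of nodes and gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. A solution assigns to each node $p$ a symbol $z_p\in\{0,1,\bot\}$ so that all gates are satisfied. There are two types of gate.
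\begin{itemize}
\item A \textsc{Nor} gate has inputs $p,q$ and output $r$. If $z_p=z_q=0$, then $z_r=1$. If $z_p=1$ or $z_q=1$, then $z_r=0$.
\item A \textsc{Purify} gate has input $p$ and outputs $q,r$. At least one of $z_q,z_r$ is in $\{0,1\}$. If $z_p\in\{0,1\}$, then $z_q=z_r=z_p$.
\end{itemize}
Deligkas et al.\ (2024) prove that finding a solution is PPAD-complete. Proposition~\ref{pr:purify} implements the second type of gate, and plain groups implement the first.

\begin{theorem}\label{th:hard}
Finding a stable outcome of a dual hierarchy problem is PPAD-complete. This remains true when both hierarchies have depth at most two, each group has one contract and at most three members, and each agent belongs to at most three groups.
\end{theorem}

\begin{theorem}\label{th:kernel}
Finding a kernel in a clique-acyclic super-orientation of a comparability graph is PPAD-complete. This remains true when the graph has maximum degree at most four and no clique of size four, and the reversible edges form a matching.
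\end{theorem}

\subsection{Discussion}

\subsubsection{Restrictions on the hierarchies}

Our results give two exact boundaries.

\begin{corollary}\label{co:boundary}
(a) Suppose that each group has one contract, and bound the depths of the two hierarchies by positive integers $D_L$ and $D_R$. The problem is solvable in polynomial time if $\min\{D_L,D_R\}=1$, and is PPAD-complete otherwise.

(b) Allow any number of contracts, and let each agent belong to at most $D$ groups. The problem is solvable in polynomial time if $D\le2$, and is PPAD-complete if $D\ge3$.
\end{corollary}

With one contract per group, the agent--group incidence matrix of a dual hierarchy is the transpose of a network matrix. Theorem~\ref{th:hard} thus shows that the tractability of network hypergraphs (Chandrasekaran and Kalathur, 2026) does not survive transposition, even for two hierarchies of depth two, unless all of PPAD is solvable in polynomial time.

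\subsubsection{Restrictions on the graph}

The bound on cliques in Theorem~\ref{th:kernel} is tight, since a comparability graph without triangles is bipartite. Hardness extends to every class that contains the comparability graphs, such as the perfectly orderable graphs. On the other hand, large cliques and reversible edges do not by themselves make the problem hard. A \textbf{blow-up} of a graph replaces each vertex by a nonempty clique, and joins two of these cliques completely if the original vertices were adjacent.

\begin{corollary}\label{co:blow}
A kernel in any clique-acyclic super-orientation of a blow-up of a bipartite graph can be found in polynomial time.
\end{corollary}

\section{Conclusion}

Stable outcomes always exist in organizations with two hierarchies, but how easily they can be found depends on how the units are nested. When both hierarchies are flat, eligibility thresholds reduce the problem to a sequence of one-step adjustments. When both have two layers, interrupters on the two sides can be combined to encode any problem in PPAD. This determines the complexity of the Boros--Gurvich theorem on comparability graphs.

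We do not settle one case of the model: one hierarchy is nested, while the other is flat and has several contracts per group. Neither mechanism applies to it, and our reduction needs nesting on both sides. It would also be useful to know whether Corollary~\ref{co:blow} extends to all parity graphs.

\section*{References}
\begingroup\small\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}

\hspace*{-1.5em}Abbas, M., and Y. Saoula (2005). Polynomial algorithms for kernels in comparability, permutation and $P_4$-free graphs. \emph{4OR} 3, 217--225.

Aharoni, R., and R. Holzman (1998). Fractional kernels in digraphs. \emph{Journal of Combinatorial Theory, Series B} 73, 1--6.

Bir\'o, P., G. Cs\'aji, and I. Schlotter (2025). Stable hypergraph matching in unimodular hypergraphs. arXiv:2502.08827.

Boros, E., and V. Gurvich (1996). Perfect graphs are kernel solvable. \emph{Discrete Mathematics} 159, 35--55.

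Budish, E., Y.-K. Che, F. Kojima, and P. Milgrom (2013). Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review} 103, 585--623.

Champetier, C. (1989). Kernels in some orientations of comparability graphs. \emph{Journal of Combinatorial Theory, Series B} 47, 111--113.

Chandrasekaran, K., Y. Faenza, C. He, and J. Sethuraman (2024). Scarf's algorithm on arborescence hypergraphs. arXiv:2412.03397.

Chandrasekaran, K., and K. Kalathur (2026). Polynomial-time stable matching in network hypergraphs. arXiv:2608.24728.

Cheng, Y., J. Yu, and L. Zheng (2025). Efficient major transition exchange under distributional and dual priority-respecting constraints. arXiv:2504.12727.

Cs\'aji, G. (2026). Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

Deligkas, A., J. Fearnley, A. Hollender, and T. Melissourgos (2024). Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM} 71(5).

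Demange, G. (2004). On group stability in hierarchies and networks. \emph{Journal of Political Economy} 112, 754--778.

Etessami, K., and M. Yannakakis (2010). On the complexity of Nash equilibria and other fixed points. \emph{SIAM Journal on Computing} 39, 2531--2597.

Goldberg, A. V., and R. E. Tarjan (1988). A new approach to the maximum-flow problem. \emph{Journal of the ACM} 35, 921--940.

Golumbic, M. C. (1980). \emph{Algorithmic Graph Theory and Perfect Graphs}. Academic Press.

Ishizuka, T., and N. Kamiyama (2018). On the complexity of stable fractional hypergraph matching. \emph{Proceedings of ISAAC 2018}.

Kaneko, M., and M. H. Wooders (1982). Cores of partitioning games. \emph{Mathematical Social Sciences} 3, 313--327.

Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125, 1297--1348.

Kintali, S., L. J. Poplawski, R. Rajaraman, R. Sundaram, and S.-H. Teng (2013). Reducibility among fractional stability problems. \emph{SIAM Journal on Computing} 42, 2063--2113.

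Pass-Lanneau, A., A. Igarashi, and F. Meunier (2020). Perfect graphs with polynomially computable kernels. \emph{Discrete Applied Mathematics} 272, 69--74.

Scarf, H. E. (1967). The core of an $N$ person game. \emph{Econometrica} 35, 50--69.

Stanley, R. P. (1986). Two poset polytopes. \emph{Discrete \& Computational Geometry} 1, 9--23.

\endgroup

\appendix
\section{Proofs}

\pf{Lemma~\ref{le:conflict}}
Fix a linear order on the contracts of each group. For contracts of different groups, put $x<y$ in three cases:
\begin{itemize}
\item both are left contracts and $I(x)\supsetneq I(y)$;
\item both are right contracts and $I(x)\subsetneq I(y)$;
\item $x$ is a left contract, $y$ is a right contract, and they share a member.
\end{itemize}
The relation is a partial order on each side. It is also transitive across sides, because two intersecting groups still intersect when either is enlarged. Two distinct contracts are comparable exactly when they share a member, which is when they are adjacent in the conflict digraph.

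In a clique, the left groups are nested and so are the right groups. If both sides occur, the smallest left group meets the smallest right group. In all cases some agent is involved in every contract of the clique. An irreversible arc of the clique points to the contract that she prefers, so these arcs form no cycle.

Finally, the outcomes are the independent sets. A contract in $K$ does not block $K$. A contract $x\notin K$ fails to block exactly when one of its members prefers her contract in $K$, that is, when $x$ has an arc into $K$. \qed

\pf{Proposition~\ref{pr:ppad}}
Let $V$ be the vertex set and $n=|V|$. A partial order with the given comparability graph can be found in polynomial time (Golumbic, 1980). For $x\in[0,1]^V$, let $w_v(x)$ be the largest $x$-weight of a chain of out-neighbors of $v$, where the empty chain has weight $0$. Define
\[
F_v(x)=\max\{0,\,1-w_v(x)\}.
\]
The map $F$ sends $[0,1]^V$ to itself, is $n$-Lipschitz in the maximum norm, and is computable in polynomial time by longest paths. For polynomial-time computable maps of a cube with a polynomial Lipschitz bound, finding $x$ with $\|F(x)-x\|_\infty\le\varepsilon$ is in PPAD (Etessami and Yannakakis, 2010, Proposition 2.2). Take such an $x$ for $\varepsilon=(n+1)^{-2}$. Set $y_v=x_v$ if $x_v>\varepsilon$, and $y_v=0$ otherwise.

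\underline{(1) Every chain has $y$-weight at most $1+\varepsilon$.}
It suffices to consider a nonempty chain $C$ on which $y$ is positive. By clique-acyclicity, some $v\in C$ is entered by no irreversible arc from $C$. Every other vertex of $C$ is then an out-neighbor of $v$. Since $F_v(x)\ge x_v-\varepsilon>0$, we have $F_v(x)=1-w_v(x)$. Hence $y(C)\le x_v+w_v(x)\le1+\varepsilon$.

\underline{(2) Every vertex has a nearly full chain.}
Let $C_v$ consist of $v$ and a chain that attains $w_v(x)$. This is a chain. Since $x_v\ge F_v(x)-\varepsilon\ge1-w_v(x)-\varepsilon$, we have $x(C_v)\ge1-\varepsilon$. Hence $y(C_v)\ge1-(n+1)\varepsilon$.

\underline{(3) Rounding.}
Let $\lambda_v$ be the largest $y$-weight of a chain strictly below $v$, and let $J_v=[\lambda_v,\lambda_v+y_v)$. By (1), $J_v\subseteq[0,1+\varepsilon)$. If $v<v'$, then $\lambda_v+y_v\le\lambda_{v'}$, so comparable vertices have disjoint intervals. Thus $K_\theta=\{v:\theta\in J_v\}$ is an antichain for every $\theta$.

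By (2), the set of $\theta\in[0,1+\varepsilon)$ for which $K_\theta$ misses $C_v$ has measure $1+\varepsilon-y(C_v)\le(n+2)\varepsilon$. Since $n(n+2)\varepsilon<1$, some $K_\theta$ meets every $C_v$. This antichain contains or absorbs every vertex, so it is a kernel. The set $K_\theta$ changes only at endpoints of the intervals, so it suffices to test at most $2n+1$ candidates. \qed

\pf{Lemma~\ref{le:step}}
For (a), let $x$ be a strictly eligible contract of the group. Every member has $u_i+1\le v_i(x)\le d_i$. The raise is therefore possible, and $x$ remains eligible. For (b), a contract that is strictly eligible after the change was eligible before it, and the group had no such contract. \qed

\pf{Lemma~\ref{le:cert}}
By (i), each group in $\cA$ has an eligible contract. Let $K$ be the resulting outcome. By (iii), $v_i(K)\ge u_i$ for every agent. If $x$ blocks $K$, then $x$ is strictly eligible. Its group is underdemanded and so lies in $\cA$ by (ii). But $x$ is eligible and has a larger sum of values than the contract that this group signed, a contradiction. \qed

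\pf{Theorem~\ref{th:flat}}
The mechanism maintains three invariants.

\underline{(1) No right group is underdemanded.}
Initially no contract is strictly eligible. Raising a threshold cannot make a contract strictly eligible. The threshold $u_i$ is lowered only by $R_i$, and only when $R_i$ is overdemanded. By Lemma~\ref{le:step}(b), $R_i$ is not underdemanded afterward.

\underline{(2) No left group with a positive level is overdemanded.}
When a left group leaves level $0$, it is underdemanded. Lowering a threshold preserves its eligible contracts. The threshold $u_i$ is raised only by $L_i$, and only when $L_i$ is underdemanded. By Lemma~\ref{le:step}(a), $L_i$ is not overdemanded afterward.

\underline{(3) The levels of an agent's two groups stay close.}
We claim that for every agent $i$,
\[
\ell(L_i)\le\ell(R_i)+1,\qquad\text{and}\qquad \ell(R_i)\le\ell(L_i)+1\ \text{ if } u_i>0 .
\]
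Both inequalities hold initially. Move (a) may make $u_i$ positive, but then $\ell(R_i)<\ell(L_i)$. Move (b) creates no new requirement. Move (c) raises $\ell(g)$ only if none of the inequalities that bound $\ell(g)$ from above is tight, so it preserves them all.

\underline{Number of moves.}
Levels never decrease and never exceed $N$, so move (c) occurs fewer than $N^2$ times. For each agent $i$, the pair $(\ell(L_i),\ell(R_i))$ takes at most $2N+1$ successive values. While the pair is fixed, $u_i$ can move in only one direction, and hence at most $d_i$ times. This gives the stated bound.

\underline{Stability.}
There are $N-1$ groups, so a value $h$ as in the final step exists. We verify the hypotheses of Lemma~\ref{le:cert}.

If $L_i\in\cA$, then (3) gives $\ell(R_i)\ge h$, so $R_i\notin\cA$. As both hierarchies are flat, the groups in $\cA$ are disjoint.

A left group in $\cA$ has a positive level, so it is not overdemanded by (2). A right group in $\cA$ has level below $N$ and is not active, so it is not overdemanded either. This proves (i).

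By (1), every underdemanded group is a left group. It is not active, so its level is $N>h$. This proves (ii).

If $u_i>0$ and $R_i\notin\cA$, then $\ell(R_i)>h$, and (3) gives $\ell(L_i)\ge h$. No group has level $h$, so $L_i\in\cA$. This proves (iii). \qed

\pf{Theorem~\ref{th:one}}
Since $\cR$ is flat and each right group has at most one contract, the initial set $K$ is an outcome. Each step preserves this property.

Suppose that adding $x$ removes a left contract $y$. The sets $I(x)$ and $I(y)$ are nested. If $I(x)\subseteq I(y)$, then $x$ dominates $y$, because $x$ blocks an outcome that contains $y$. But $y$ was not revoked. Hence $I(y)\subsetneq I(x)$, and every member of $y$ moves to a better left contract. Once an agent holds a left contract, she therefore always holds one, and her value never falls. In particular, a contract that has been added never blocks again, so it is added only once.

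Let $K$ be the final outcome. A right contract outside $K$ was removed when one of its members took a left contract that she preferred. Her value has not fallen since, so this right contract does not block $K$. No unrevoked left contract blocks $K$, by the stopping rule.

Finally, let $y$ be revoked. Domination is transitive and irreflexive, so $y$ is dominated by an unrevoked contract $x$. If $y$ blocked $K$, then so would $x$. Hence $K$ is stable. \qed

\pf{Lemma~\ref{le:plain}}
If a group with a link to $g$ is formed, it shares an agent with $g$, so $g$ is not formed. Conversely, the only groups that defeat a plain group $g$ are those with a link to it. If none of them is formed, stability requires $g$ to be formed. \qed

\pf{Lemma~\ref{le:switch}}
An outgoing link ranks its own group first, so it does not allow any group to defeat that group. The full list of possible defeats is therefore as follows.
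\begin{itemize}
\item $a_k$ is defeated only by $b_k$ and $t_k$.
\item $b_k$ is defeated only by $a_k$ and $t_{k-1}$.
\item For $0<k<n$, $t_k$ is defeated only by $b_k$ and $a_{k+1}$.
\item $t_0$ is defeated only by $a_1$ and $e^0$, and $t_n$ only by $b_n$ and $e^1$.
\end{itemize}

\textit{Case (1).} Some $t_j$ is formed. If $j<n$, then $a_{j+1}$ and $b_{j+1}$ meet $t_j$ and are unformed. Since $a_{j+1}$ must be defeated by a formed group, $t_{j+1}$ is formed. If $j>0$, then $a_j$ and $b_j$ are unformed, and the same argument for $b_j$ shows that $t_{j-1}$ is formed. Thus all of $t_0,\dots,t_n$ are formed. It follows that no $a_k$ or $b_k$ is formed. Moreover, $e^0$ meets $t_0$ and $e^1$ meets $t_n$, so the input is empty.

\textit{Case (2).} No $t_j$ is formed. For each $k$, the groups $a_k$ and $b_k$ intersect, and if $a_k$ is unformed then $b_k$ must be formed. So exactly one of them is formed. For $0<k<n$, the group $t_k$ is defeated by a formed group, so if $a_k$ is formed, then so is $a_{k+1}$. This gives a cutoff $c$ as in (b). If $e^0$ is unformed, then $a_1$ must be formed to defeat $t_0$, so $c=0$. If $e^1$ is unformed, then $b_n$ must be formed to defeat $t_n$, so $c=n$. Since $n\ge1$, the input is not empty.

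Hence Case (1) occurs exactly when the input is empty, and (a), (b) and (c) follow. \qed

\pf{Proposition~\ref{pr:purify}}
Consider Stage 1 and apply Lemma~\ref{le:switch}. If $a_1$ is formed, then the cutoff exists and equals $0$, so $b_2$ is not formed. The signal $(b_2,a_1)$ is therefore never redundant. If the input has value $0$, then $b_2$ is formed and $a_1$ is not. If the input has value $1$, the reverse holds. It follows that the mirror of $(b_2,a_1)$ is never empty, and that it has the value of the input whenever the input has one.

By Lemma~\ref{le:switch}(b), the switch in Stage 2 selects a cutoff $c$. The two signals read from it are as follows.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$c$ & $0$ & $1$ & $2$ & $3$ & $4$\\
\midrule
$(b'_1,a'_2)$ & $1$ & redundant & $0$ & $0$ & $0$\\
$(b'_3,a'_4)$ & $1$ & $1$ & $1$ & redundant & $0$\\
\bottomrule
\end{tabular}
\end{center}
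In every column at least one signal has a value. If the input of the purifier has value $0$, then $c=4$, and if it has value $1$, then $c=0$. In both cases the two signals have the value of the input. The final mirrors preserve values. \qed

\pf{Theorem~\ref{th:hard}}
Membership in PPAD follows from Lemma~\ref{le:conflict} and Proposition~\ref{pr:ppad}. For hardness, take an instance of \textsc{Pure-Circuit}. We represent each node $p$ by a left signal $(p^0,p^1)$ of plain groups. Their incoming links come from the gate that has $p$ as an output.

\underline{(1) Copies.}
Suppose that $p$ is an input of $s$ gates. For each $\beta\in\{0,1\}$, create plain groups $g_1,\dots,g_{2s}$ on alternating sides, joined by links along the path
\[
p^\beta,\ g_1,\ g_2,\ \dots,\ g_{2s}.
\]
They have no other incoming links. By Lemma~\ref{le:plain}, the left group $g_{2j}$ is formed exactly when $p^\beta$ is. The $j$th gate that reads $p$ uses $g_{2j}$ in place of $p^\beta$. Below we suppress these copies from the notation.

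\underline{(2) Gates.}
For a \textsc{Purify} gate with input $p$ and outputs $q,r$, build a purifier with input $(p^0,p^1)$. Its two outputs are the signals $(q^0,q^1)$ and $(r^0,r^1)$.

For a \textsc{Nor} gate with inputs $p,q$ and output $r$, create three right plain groups $f,f',f''$. Add links
\begin{itemize}
\item from $p^1$ and from $q^1$ to $f$, and from $f$ to $r^0$;
\item from $p^0$ to $f'$, from $q^0$ to $f''$, and from both $f'$ and $f''$ to $r^1$.
\end{itemize}
By Lemma~\ref{le:plain}, $r^0$ is formed if and only if $p^1$ or $q^1$ is formed. Likewise, $r^1$ is formed if and only if both $p^0$ and $q^0$ are formed.

\underline{(3) The instance has the stated form.}
The construction has linear size. A link belongs to one group on each side. Every other agent belongs to a pair $a_k,b_k$ of some switch and to one group on the opposite side. Thus two groups on the same side intersect only if they are such a pair.

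In each pair exactly one group has an outgoing link. These are $a_1,b_2$ in Stage 1 and $b'_1,a'_2,b'_3,a'_4$ in Stage 2. Hence one group of each pair strictly contains the other. Both sides are therefore hierarchies of depth at most two, and each agent belongs to at most three groups.

Each group $t_k$ has two members, and each group in a pair has two or three. Each plain group has either one incoming and at most two outgoing links, or two incoming and at most one outgoing link. So every group has at most three members.

\underline{(4) Decoding.}
Given a stable outcome, let $z_p$ be the value of $(p^0,p^1)$ if it has one, and let $z_p=\bot$ otherwise. Every \textsc{Purify} gate is satisfied by Proposition~\ref{pr:purify}.

Consider a \textsc{Nor} gate. If $z_p=z_q=0$, then $r^1$ is formed and $r^0$ is not, so $z_r=1$. If $z_p=1$, then $p^1$ is formed and $p^0$ is not. Hence $r^0$ is formed and $r^1$ is not, so $z_r=0$. The case $z_q=1$ is symmetric. Thus $z$ solves the \textsc{Pure-Circuit} instance. \qed

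\pf{Theorem~\ref{th:kernel}}
Membership is Proposition~\ref{pr:ppad}. For hardness, take the conflict digraph of the instance just constructed and apply Lemma~\ref{le:conflict}.

The proof of that lemma shows that every clique has a common agent. No agent belongs to more than three groups, so there is no clique of size four. A plain group has at most three neighbors. A group $t_k$ is adjacent either to two pairs, or to one pair and an input group. A group in a pair is adjacent to its partner, to $t_{k-1}$ and $t_k$, and to at most one plain group. Hence the maximum degree is at most four.

Two groups share more than one agent only if they are a pair $a_k,b_k$. Only the edges of these pairs are reversible, and they form a matching. \qed

\pf{Corollary~\ref{co:boundary}}
Both hardness statements follow from Theorem~\ref{th:hard}. The positive part of (a) is Theorem~\ref{th:one}, after exchanging the two sides if necessary.

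For (b), suppose that each agent belongs to at most two groups. As in the proof of Lemma~\ref{le:conflict}, the intersection graph of the groups is a comparability graph in which every clique has a common agent. It therefore has no triangle, so it is bipartite. Its two color classes are flat hierarchies. Stability does not depend on the side to which a group is assigned, so Theorem~\ref{th:flat} applies. \qed

\pf{Corollary~\ref{co:blow}}
Partition the vertices into classes with equal closed neighborhoods. Each class is a clique, and the graph is a blow-up of the graph $B$ on these classes. Since the input is a blow-up of a bipartite graph, $B$ is bipartite.

Make each class a group whose contracts are its vertices, and assign the groups to sides by a two-coloring of $B$. For each edge of $B$, create an agent who belongs to its two endpoints. For each isolated vertex of $B$, create an agent who belongs to that group alone. Both hierarchies are flat.

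The contracts of each agent form a clique. By clique-acyclicity, we can rank them so that every irreversible arc among them points to the contract that she prefers. Theorem~\ref{th:flat} then gives a stable outcome $K$. Adjacent vertices share an agent, so $K$ is independent.

If $x\notin K$, some member of $x$ prefers a contract $y\in K$. The vertices $x$ and $y$ are adjacent, and by the choice of her ranking there is no irreversible arc $y\to x$. Hence $x\to y$ is an arc, and $K$ is a kernel. \qed

\end{document}
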